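\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calV}{\mathcal V}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\ent}{ent}
\newcommand{\lult}{\lambda_{\mathrm{ult}}}
\newcommand{\llog}{\lambda_{\log}}
\newcommand{\lpol}{\lambda_{\mathrm{pol}}}

\title{Universality of the four growth regimes of first passage percolation on spatial random graphs}
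\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the growth of first passage percolation on supercritical spatial random graphs with power-law vertex weights. The presence and the cost of an edge may depend on its length and on the weights of its endpoints through an arbitrary kernel with power-law scaling. We prove that, away from three critical surfaces, the transmission time from $0$ to $x$ is $O(\log\log|x|)$, or polylogarithmic with exponent $\Delta\ge1$, or polynomial with exponent $\eta\in(0,1)$, or at least linear. A single deterministic optimisation problem decides the phase. It also gives matching upper and lower bounds for both exponents, outside a set of models that meets each scaling ray in countably many points. The result holds in all dimensions, for lattice and Poisson vertex sets, and it includes graph distances. For a large subclass we reduce $\eta$ to a problem in two variables. We solve it for the soft Boolean model, for part of the parameter range of the age-dependent random connection model, and for all symmetric polynomial penalties on Geometric Inhomogeneous Random Graphs.
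\end{abstract}

\section{Introduction}

First passage percolation (FPP) describes a spreading process by giving each edge of a network a random cost, the time needed to cross it. Komj\'athy, Lapinskas, Lengler and Schaller \cite{KLL,KLLS1,KLLS2} studied the cost $L_{uv}(W_uW_v)^\mu$ on Scale-Free Percolation (SFP) and Geometric Inhomogeneous Random Graphs (GIRG), where the $W_v$ are the vertex weights and the $L_{uv}$ are iid. As $\mu$ increases they found four phases: explosive, at most polylogarithmic, polynomial and linear. They called these phases universal.

We ask whether the phases are universal in the strong sense. If the connection rule and the cost rule are both arbitrary, can any other growth occur on an open set of models? Do the growth exponents exist, and what determines them? We show that, off a critical set, the transmission time from $0$ to $x$ is always one of the following:
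\begin{enumerate}[(i)]
\item \emph{ultrasmall}, that is $O(\log\log|x|)$, which includes explosion;
\item \emph{polylogarithmic}, $(\log|x|)^{\Delta+o(1)}$ with $1\le\Delta<\infty$;
\item \emph{polynomial}, $|x|^{\eta+o(1)}$ with $0<\eta<1$;
\item at least \emph{linear}.
\end{enumerate}
In particular there are three gaps. Orders such as $\sqrt{\log|x|}$, $\exp(\sqrt{\log|x|})$ and $|x|/\log|x|$ can occur only on the phase boundaries. See Table~\ref{table} for a summary.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
Condition & Phase & Transmission time\\
\hline\hline
$\lult<1$ & \textbf{Ultrasmall} & $\le C\log\log|x|$\\
\hline
$\llog<1<\lult$ & \textbf{Polylogarithmic} & $(\log|x|)^{\Delta(1)+o(1)}$, \ $1\le\Delta(1)<\infty$\\
\hline
$\lpol<1<\llog$ & \textbf{Polynomial} & $|x|^{\eta(1)+o(1)}$, \ $0<\eta(1)<1$\\
\hline
$1<\lpol$ & \textbf{Linear} & $\ge\kappa|x|$\\
\hline
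\end{tabular}
\caption{\small Summary of Theorem~\ref{thm:main}. The monotone functions $\Delta,\eta$ and the three thresholds are defined in \eqref{eq:Delta}--\eqref{eq:thresholds}. The middle rows assume that $\Delta$, respectively $\eta$, is continuous at $1$.}
\label{table}
\end{table}

\medskip
\textbf{Growth phases in specific models.}
For long-range percolation, Biskup \cite{Biskup} found the polylogarithmic exponent and Berger \cite{Berger} proved the linear lower bound. L\"uchtrath \cite{Luch} extended the latter to general graphs with few long edges. Gracar, Grauer and M\"orters \cite{GGM} located the ultrasmall phase for graph distances in a class containing the soft Boolean model and the age-dependent random connection model. Chatterjee and Dey \cite{CD} obtained the phase diagram of long-range FPP on the complete graph over $\Z^d$, and a version with vertex weights is studied in \cite{CDK,CDK2}. The polynomial exponent for the product penalty on SFP and GIRG was found in \cite{KLLS1,KLLS2}, and \cite{BKLLS} adds a distance penalty.

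With vertex weights, the polylogarithmic phase is the least understood. For graph distances in SFP the bounds of \cite{HH,LLPS} match only in part of that phase, and for degree-dependent costs \cite{KLLS1} gives only an upper bound. The known sharp results start by guessing the optimal paths for one kernel. For a general kernel no such guess is available.

\medskip
\textbf{Scope.}
We do not treat critical models, and we do not evaluate $\Delta$ in closed form. In phase (iv) our contribution is the lower bound, see Remark~\ref{rem:linear}. Kernels with a hard cut-off, such as that of threshold hyperbolic random graphs, are outside our assumptions.

\subsection{Main methodological contributions}

We describe a path by a \emph{plan}, which records its weights and edge lengths on a logarithmic scale. A plan is \emph{feasible} if every sub-configuration of it has expected count at least one. This is modelled on the threshold for containing a fixed subgraph in $G(n,p)$ \cite[Chapter~3]{JLR}. We prove that feasibility of finite plans governs all four phases.

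The main difficulty is that real paths have unboundedly many edges. Many short edges can add up to a long displacement, and many cheap edges can have negligible total cost. A finite plan sees neither effect. We deal with both through a \emph{tapering lemma} (Lemma~\ref{lem:taper}). It says that a long abundant chain of edges, however heavy its vertices, can be shrunk gradually towards both ends into a feasible plan. The polynomial and linear lower bounds then follow from a first moment bound, without the renormalisation of \cite{Berger,KLLS2}. For the polylogarithmic lower bound we select the rarest sub-configuration of a path, and use tapering to show that it skips few edges.

The upper bounds adapt Biskup's hierarchies \cite{Biskup} and the nets and multi-round exposure of \cite{KLLS1} to arbitrary plans, by means of Janson's inequality.

\subsection{Graph Models}

\begin{definition}[Spatial FPP]\label{def:model}
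Let $d\ge1$ and let $\calV$ be $\Z^d$ or a Poisson process of intensity one on $\R^d$. The vertices have iid weights $W_v\ge1$, and $\pr(W>w)$ is regularly varying with index $-\xi$, where $\xi=\tau-1>0$. Given the weighted vertex set, unordered pairs receive independent costs in $(0,\infty]$ with
\[
\pr(\calC(vv')\le u)=F(v-v',W_v,W_{v'};u),\qquad 0<u<\infty.
\]
The pairs of finite cost are the edges of a graph $G$. The cost $\calC(\pi)$ of a path is the sum of its edge costs, and $d_\calC(v,v')$ is the infimum of $\calC(\pi)$ over paths from $v$ to $v'$.
\end{definition}

\begin{assumption}\label{assu}
We assume the following throughout.
\begin{enumerate}
\item[(A1)] \emph{Power-law scaling.} There is a Lipschitz function $\varphi(a,b,r,t)\ge0$ on $[0,\infty)^4$ which is homogeneous of degree one, symmetric in $a,b$, nondecreasing in $r$ and nonincreasing in $t$, such that for each $\eps>0$ there is $C_\eps$ with
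\[
\big|\log F(z,e^a,e^b;e^t)+\varphi(a,b,r,t)\big|\le\eps(a+b+r+t)+C_\eps
\]
for all $a,b,t\ge0$ and $z\ne0$, where $r=d\log^+|z|$.
\item[(A2)] \emph{No free edges.} $F(z,w_1,w_2;u)\to0$ as $u\to0$, uniformly for bounded $z,w_1,w_2$.
\item[(A3)] \emph{Supercriticality.} Almost surely $G$ has a unique infinite component $\calC_\infty$. For some $p_0<1$, so does the graph obtained by keeping each vertex and each edge independently with probability $p_0$.
\end{enumerate}
\end{assumption}

The substance of (A3) is existence; for uniqueness see \cite{GKN,CL}. The basic example is a kernel-based spatial random graph \cite{JKM} with a polynomial penalty:
\begin{equation}\label{eq:family}
F(z,w_1,w_2;u)\asymp\min\Big\{1,\frac{(w_1\vee w_2)(w_1\wedge w_2)^\sigma}{|z|^d}\Big\}^{\alpha}\cdot\min\Big\{1,\frac{u}{f(w_1,w_2)\,(1\vee|z|)^\zeta}\Big\}^{\beta}.
\end{equation}
Here $\alpha,\beta>0$, $\sigma,\zeta\ge0$, and $f=\sum_ic_iw_1^{\mu_i}w_2^{\nu_i}$ is a symmetric finite sum with $c_i>0$ and $\mu_i,\nu_i\ge0$. With $\hat f(a,b)=\max_i(\mu_ia+\nu_ib)$ we have
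\[
\varphi(a,b,r,t)=\alpha\big(r-a\vee b-\sigma(a\wedge b)\big)^++\beta\big(\hat f(a,b)+\zeta r/d-t\big)^+ .
\]
The value $\sigma=1$ gives SFP and infinite GIRG, $\sigma=0$ the soft Boolean model, and $\sigma=\tau-2$ the age-dependent random connection model. The process of \cite{KLLS1,KLLS2} has $\sigma=1$, $\zeta=0$ and $f=(w_1w_2)^\mu$. Assumptions (A1) and (A2) also cover graph distances (drop the $\beta$-term), penalties with negative exponents, long-range FPP, and epidemics in which edges of cost above a fixed infectious period are deleted. Models without weights are included by letting $F$ ignore them.

\subsection{Results}

We first define the optimisation problem.

\begin{definition}[Itineraries and plans]\label{def:plan}
An \emph{itinerary} has \emph{nodes} $0,\dots,k$ with \emph{heights} $a_i\ge0$, and \emph{steps} $1,\dots,k$ with \emph{ranges} $r_i\ge0$. Step $i$ joins nodes $i-1$ and $i$. Each step is a \emph{link} or a \emph{transfer}, and both ends of a transfer have height $0$. The \emph{span} is $R=\max_ir_i$. At \emph{time} $t\ge0$, set $p_i=\varphi(a_{i-1},a_i,r_i,t)$ for links and $p_i=0$ for transfers.

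For a set $S$ of nodes, a \emph{part} of $S$ is the interval $J$ of steps between two consecutive elements of $S$. Its range is $r(J)=\max_{i\in J}r_i$. Put
\[
\price(S)=\xi\sum_{i\in S}a_i+\sum_{i:\ i-1,\,i\in S}p_i,\qquad \ent(S)=\sum_{J\text{ part of }S}r(J).
\]
A \emph{plan} is an itinerary whose first and last steps are transfers, and whose transfers all have the same range $s\in(0,R)$. Its \emph{roots} are the nodes $0$ and $k$, and $H\ge2$ is its number of transfers. For $\lambda>0$, a plan is \emph{$\lambda$-feasible at time $t$} if
\begin{equation}\label{eq:feasible}
\price(S)\le\lambda\,(\ent(S)-R)\qquad\text{for every $S$ containing both roots.}
\end{equation}
\end{definition}

To read this, fix a large $n$. A node stands for a vertex of weight $n^{a_i}$, and a link for an edge of length $n^{r_i/d}$ and cost at most $n^t$. A transfer is a gap of length $n^{s/d}$, to be filled recursively. If the roots are fixed, then the other nodes of $S$ can be placed in about $n^{\ent(S)-R}$ ways, and each placement succeeds with probability about $n^{-\price(S)}$. So the model itself corresponds to $\lambda=1$. Define
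\begin{align}
\Delta(\lambda)&=\inf\Big\{\frac{\log H}{\log(R/s)}:\ \text{plans that are $\lambda$-feasible at time }0\Big\},\label{eq:Delta}\\
\eta(\lambda)&=1\wedge\inf\{dt:\ \text{some plan of span $1$ is $\lambda$-feasible at time }t\},\label{eq:eta}
\end{align}
with $\inf\emptyset=\infty$. Both functions are nonincreasing. The thresholds $\lpol\le\llog\le\lult$ are
\begin{equation}\label{eq:thresholds}
\lpol=\inf\{\lambda:\eta(\lambda)<1\},\quad \llog=\inf\{\lambda:\Delta(\lambda)<\infty\},\quad \lult=\inf\{\lambda:\Delta(\lambda)<1\}.
\end{equation}
For $x\in\Z^d$ let $x^*$ be the vertex of $\calC_\infty$ nearest to $x$, with ties broken lexicographically. The \emph{transmission time} is $T(x)=d_\calC(0^*,x^*)$.

\begin{theorem}[Four growth regimes]\label{thm:main}
Consider spatial FPP under Assumption~\ref{assu}. There are constants $C,\kappa>0$ such that for every $\eps>0$ the following bounds on $T(x)$ hold with probability tending to one as $|x|\to\infty$.
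\begin{enumerate}[(i)]
\item If $\lult<1$, then $T(x)\le C\log\log|x|$.
\item If $\llog<1<\lult$, then $1\le\Delta(1+)\le\Delta(1-)<\infty$ and
\[(\log|x|)^{\Delta(1+)-\eps}\le T(x)\le(\log|x|)^{\Delta(1-)+\eps}.\]
\item If $\lpol<1<\llog$, then $0<\eta(1+)\le\eta(1-)<1$ and
\[|x|^{\eta(1+)-\eps}\le T(x)\le|x|^{\eta(1-)+\eps}.\]
\item If $1<\lpol$, then $T(x)\ge\kappa|x|$.
\end{enumerate}
\end{theorem}

The thresholds and exponents depend only on $d$, $\tau$ and $\varphi$. They do not depend on the vertex set, the edge density or any slowly varying factor.

\begin{remark}[The critical set]
Replacing $(\xi,\varphi)$ by $(\theta\xi,\theta\varphi)$ replaces $\Delta(\lambda),\eta(\lambda)$ by $\Delta(\lambda/\theta),\eta(\lambda/\theta)$. In \eqref{eq:family} this multiplies $(\tau-1,\alpha,\beta)$ by $\theta$. Along every such ray, at most three values of $\theta$ fall outside (i)--(iv). Since $\Delta$ and $\eta$ are monotone, the exponents in (ii) and (iii) match for all but countably many $\theta$. Some exceptions are necessary. At $\llog=1$ transmission times can be $\exp(\Theta(\sqrt{\log|x|}))$ \cite{CD}, or polynomial with an exponent that depends on the edge density \cite{Baumler}.
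\end{remark}

\begin{remark}\label{rem:linear}
The bound in (iv) has the correct order on $\Z^d$ whenever nearest-neighbour costs have finite mean. For the process of \cite{KLLS2} with $\tau\in(2,3)$ and $d\ge2$, the matching upper bound is proved there. We do not derive a linear upper bound from (A3) alone.
\end{remark}

Part (ii) applies to graph distances in supercritical SFP and GIRG for all $\tau>3$ and $\alpha\in(1,2)$, and to the whole polylogarithmic phase of \cite{KLLS1}, see Remark~\ref{rem:examples}. So in these models the exponent exists off the critical set.

\subsubsection{Explicit exponents}

Suppose that most cheap neighbours of a vertex have low weight, in the sense that
\begin{equation}\label{eq:light}
\varphi(a,0,(r-\xi b)^+,t)\le\varphi(a,b,r,t)\qquad\text{for all }a,b,r,t\ge0.
\end{equation}
This holds in \eqref{eq:family} whenever $\max\{1,\sigma\}\le\xi$. Then plans with three links, like the three-edge bridges of \cite{KLLS1}, determine the polynomial exponent. Let
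\begin{align*}
g_t(a)&=\xi a+\min_{0\le r\le1}\big(\varphi(a,0,r,t)-r\big)^+,\\
\Psi(t)&=\min_{a,b\ge0}\max\Big\{g_t(a),\ g_t(b),\ \tfrac12\big(g_t(a)+g_t(b)+\varphi(a,b,1,t)\big)\Big\}.
\end{align*}

\begin{theorem}\label{thm:three}
Assume also \eqref{eq:light}. Let $t_*\in(-\infty,\infty]$ be such that, for $t\ge0$, $\Psi(t)>1$ if $t<t_*$ and $\Psi(t)<1$ if $t>t_*$. Then with probability tending to one, $T(x)$ is at most polylogarithmic if $t_*<0$, equals $|x|^{dt_*+o(1)}$ if $0<t_*<1/d$, and is at least linear if $t_*>1/d$.
\end{theorem}

\begin{corollary}\label{cor:explicit}
Consider \eqref{eq:family} with $\tau>2$, $\alpha>2$, $\sigma\in[0,1]$ and $\zeta=0$, under (A3). For $0\le y\le2/\xi$ let
\[
D(y)=2-\xi y-\alpha\big(1-\min\{y,\ \sigma y+(1-\sigma)/\xi\}\big)^+ .
\]
Then Theorem~\ref{thm:three} applies with the following values.
\begin{enumerate}[(a)]
\item If $f=(w_1w_2)^\mu$ and $\max D\ne0$, then $t_*=\inf\{\mu y-D(y)/\beta:\ D(y)\ge0\}$.
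\item If $\sigma=1$, $\tau\in(2,3)$, and $f$ has total degree $2\mu$ and degree $2\nu$ in each variable, then
\[
t_*=\min_{\frac{\alpha-2}{\alpha-\xi}\le y\le1}\ \max\Big\{\mu y-\frac{D(y)}\beta,\ \frac{(\mu+2\nu)y}{3}-\frac{D(y)+y}{3\beta}\Big\}.
\]
\end{enumerate}
\end{corollary}

For $\sigma=1$ and $\tau\in(2,3)$, part (a) gives $t_*=\min\{\mu\frac{\alpha-2}{\alpha-\xi},\ \mu-\frac{3-\tau}\beta\}$, which recovers the exponent $\eta_0$ of \cite{KLLS1,KLLS2}. For both the soft Boolean model and the age-dependent random connection model with $2<\alpha<\xi/(\xi-1)$, it gives
\[
t_*=\min\Big\{\mu\,\frac{\alpha-2}{\alpha-\xi},\ \ \frac\mu\xi-\frac{\xi-\alpha(\xi-1)}{\xi\beta}\Big\}.
\]
For larger $\alpha$ the age-dependent model has $\max D=0$, and (a) does not apply.

Part (b) shows that the shape of the penalty matters, and not just its degree. For $f=w_1^{2\mu}+w_2^{2\mu}$ the polynomial phase starts at
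\[
\mu=\frac1\beta\min\Big\{3-\tau,\ \frac{4-\tau}3\Big\}.
\]
This is earlier than for $(w_1w_2)^\mu$ exactly when $\tau<5/2$.

\subsection{Proof outline and organisation of the paper}

Section~\ref{sec:plans} is deterministic. It proves the tapering lemma and the facts behind the three gaps. Section~\ref{sec:lower} proves the lower bounds: a cheap path yields either a feasible plan or a configuration too rare to be present. Section~\ref{sec:upper} embeds a feasible plan in $G$ on many scales, and then assembles Theorem~\ref{thm:main}. The appendix contains the explicit computations.

\subsection{Notation}

We write $y^+=\max\{y,0\}$, and $|e|$ for the Euclidean length of an edge. The \emph{length} of a path is the sum of its edge lengths. We fix a Lipschitz constant $\Lambda$ for $\varphi$ in the $\ell^1$ norm. Note that $\varphi(0,0,0,t)=0$ and $\varphi(a,b,r,t)\le\Lambda(a+b+r)$. ``Whp'' means with probability tending to one as $|x|\to\infty$. The laws of $x^*-x$ and $W_{x^*}$ do not depend on $x$.

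\section{Operations on Plans}\label{sec:plans}

Feasibility is preserved when $\lambda$ or $t$ increases, when $s$ increases within $(0,R)$, and when heights, ranges and time are multiplied by a common factor. If $S$ contains the roots and a further node, then its first and last parts are distinct and both contain a transfer. Hence
\begin{equation}\label{eq:slack}
\ent(S)-R\ge s .
\end{equation}
If $S$ is a nonempty set of non-root nodes of a $\lambda$-feasible plan, then adding the roots to $S$ keeps its price and adds at most $2R$ to $\ent(S)$. Hence
\begin{equation}\label{eq:abundant}
\price(S)\le\lambda\,(\ent(S)+R).
\end{equation}
A \emph{chain} is an itinerary without transfers. A chain of span $R>0$ is \emph{$\lambda$-abundant at time $t$} if \eqref{eq:abundant} holds for all nonempty sets $S$ of its nodes. It is \emph{$K$-centred} if it has a \emph{central} link of range $R$ such that each side of that link either has exactly $K$ links, or has fewer and ends in a node of height $0$.

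\subsection{Tapering}

\begin{lemma}[Tapering]\label{lem:taper}
For all $0<\lambda<\lambda'$ and $s_*\in(0,1)$ there is $K$ such that the following holds for every $t\ge0$ and every chain of span $R$ that is $\lambda$-abundant at time $t$.
\begin{enumerate}[(a)]
\item If the chain is $K$-centred, then some plan of span $R$ is $\lambda'$-feasible at time $t$.
\item If at least $2K+1$ links have range $R$, then there is such a plan with $H=2$ and $s=s_*R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale so that $R=1$. In (a), pad a short side with nodes of height $0$ and links of range $0$, which preserves abundance, and \emph{mark} all $2K+1$ links. In (b), mark the first $2K+1$ links of range $1$, and discard everything before the first and after the last of them. In both cases the two outermost links are marked, and the middle marked link, which we call central, has range $1$. By \eqref{eq:abundant} for singletons, all heights are at most $\lambda/\xi$.

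Let $\delta\in(0,1/4)$ and $q=1-\delta$. If exactly $j<K$ marked links lie between node $i$ and the central link, put $\theta_i=q^j$. At the two end nodes put $\theta_i=0$. Thus $\theta$ is unimodal. Define new heights $a_i'=\theta_ia_i$ and ranges $r_i'=(\theta_{i-1}\wedge\theta_i)r_i$. At each end attach a transfer of range $s$, where $s=q$ in (a) and $s=s_*$ in (b), and put $\theta=0$ at the new roots. This is a plan of span $1$, and primes will refer to it.

Fix a nonempty set $S$ of nodes of the chain. Let $S^+$ be $S$ together with the roots, and let $E=\ent'(S^+)-1$ and $\theta^*=\max_{i\in S}\theta_i$. For a part $J$ let $\theta_J\le\theta^J$ be the values of $\theta$ at its two ends. By unimodality $r'(J)\ge\theta_Jr(J)$ for every part of $S$, and each set $S_u=\{i\in S:\theta_i>u\}$ consists of consecutive elements of $S$. Therefore
\[
I:=\int_0^{\theta^*}\ent(S_u)\,du=\sum_{J\text{ part of }S}\theta_J\,r(J).
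\]

\emph{The price.} Consider a link $i$ whose ends have values $\theta_-\le\theta_+$, and let $a$ be the old height at the $\theta_+$ end. Lowering the time to $\theta_-t$ and using homogeneity gives $p_i'\le\theta_-p_i+\Lambda(\theta_+-\theta_-)a$. Here $(\theta_+-\theta_-)a\le\delta\theta_+a$, except for the two outermost links, where it is at most $q^{K-1}\lambda/\xi$. We sum over the links with both ends in $S$, and use $\xi\sum_{i\in S}a_i'\le\price'(S^+)$. This gives
\begin{equation}\label{eq:taper1}
\Big(1-\frac{2\Lambda\delta}\xi\Big)\price'(S^+)-\frac{2\Lambda\lambda q^{K-1}}\xi\le\int_0^{\theta^*}\price(S_u)\,du\le\lambda(I+\theta^*),
\end{equation}
where the last step is abundance.

\emph{The entropy.} We claim that
\begin{equation}\label{eq:taper2}
(1-2\delta)(I+\theta^*)\le E+2q^{K-1}.
\end{equation}
In (a) this follows from $E\ge I+2s-1=I+1-2\delta$.

In (b), let $J^*$ be the part of $S^+$ containing the central link, so that $E=\sum_{J\ne J^*}r'(J)$. If $J\neq J^*$ and $\theta^J>\theta_J$, then $J$ contains a marked link whose inner end has value $\theta^J$. Unless this link is outermost, its new range is $q\theta^J$. Since old ranges are at most $1$, we get
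\[
r'(J)\ge q\big(\theta_Jr(J)+\theta^J-\theta_J\big),
\]
where the first term is read as $0$ for the two parts at the roots. The same inequality holds if $\theta^J=\theta_J$. For the at most two exceptional parts, its right side is at most $q^{K}$. The differences $\theta^J-\theta_J$ telescope on each side of $J^*$, and their total is $\theta_{J^*}+\theta^{J^*}\ge\theta_{J^*}r(J^*)+\theta^*$. Summing over $J\ne J^*$ gives $E+2q^K\ge q(I+\theta^*)$, which proves \eqref{eq:taper2}.

By \eqref{eq:slack}, $E\ge\min\{s_*,3/4\}$. So if we take $\delta$ small and then $K$ large, independently of $t$ and of the chain, \eqref{eq:taper1} and \eqref{eq:taper2} give $\price'(S^+)\le\lambda'E$.
\end{proof}

\subsection{Gaps between the phases}

\begin{lemma}\label{lem:time}
For all $0<\lambda<\lambda'$ there is $\delta>0$ such that for all $t\ge0$: if a plan of span $1$ is $\lambda$-feasible at time $t+\delta$, then some plan of span $1$ is $\lambda'$-feasible at time $t$.
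\end{lemma}

\begin{proof}
Fix $\lambda''\in(\lambda,\lambda')$ and take $K$ from Lemma~\ref{lem:taper} for $\lambda''<\lambda'$. Start from a link of range $1$ and take up to $K$ links on each side, stopping at a transfer. This chain is $K$-centred, and by \eqref{eq:abundant} it is $\lambda$-abundant at time $t+\delta$. Lowering the time to $t$ raises each price by at most $(2K+1)\Lambda\delta$. For small $\delta$ the chain is therefore $\lambda''$-abundant at time $t$, and Lemma~\ref{lem:taper}(a) applies.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\Delta(\lambda)<1$ and $\lambda'>\lambda$. For every $s_*\in(0,1)$, some plan with $R=1$, $H=2$ and $s=s_*$ is $\lambda'$-feasible at time $0$.
\end{lemma}

\begin{proof}
We first check that \eqref{eq:feasible} is preserved if a transfer of range $s$ is replaced by a $\lambda$-feasible plan of span $s$. Let $S$ be a set of nodes of the result that contains the roots. Let $S_1$ consist of its old nodes, and let $S_2$ consist of its new nodes and the two roots of the inserted plan. Then $\price(S)=\price(S_1)+\price(S_2)$. We may assume that $S$ has new nodes. Let $y_1,y_2\le s$ be the ranges of the first and last parts of $S_2$. The part of $S_1$ containing the transfer has range $\max\{\rho_1,s,\rho_2\}$, where $\rho_1,\rho_2$ are its largest ranges before and after the transfer (or $0$). Since
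\[
\max\{\rho_1,y_1\}+\max\{y_2,\rho_2\}\ge\max\{\rho_1,s,\rho_2\}+y_1+y_2-s,
\]
we get $\ent(S)\ge\ent(S_1)+\ent(S_2)-s$. So \eqref{eq:feasible} holds for $S$.

As $\Delta(\lambda)<1$, some plan with $R=1$ and $Hs<1$ is $\lambda$-feasible at time $0$. Repeatedly replacing all transfers by scaled copies of this plan gives $\lambda$-feasible plans with parameters $(H^j,s^j)$. So we may assume $\Lambda Hs\le(\lambda'-\lambda)s_*$.

Now turn each transfer into a link of the same range, and attach new transfers of range $s_*$ at both ends. Let $S$ contain the new roots and a further node, and let $\bar S$ arise from $S$ by replacing the new roots with the old ones. Then $\ent(S)\ge\ent(\bar S)$, and the new price of $S$ exceeds the old price of $\bar S$ by at most $\Lambda Hs$. Together with \eqref{eq:slack} this gives $\price(S)\le\lambda'(\ent(S)-1)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

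All paths in this section are self-avoiding.

\subsection{Rare patterns along a path}

A \emph{pattern} is a rule that declares certain tuples of distinct vertices to be \emph{copies}, using only their positions, weights and mutual costs. It has \emph{intensity} at most $\nu$ if, for each $z\in\Z^d$, the expected number of copies with first vertex in $z+[0,1)^d$ is at most $\nu$. The next estimate is of a type familiar from greedy paths, see \cite{GM}.

\begin{lemma}\label{lem:greedy}
Let $1\le m\le\ell$ be integers. The probability that some path of length at most $\ell$, starting within distance $\ell$ of $0$, contains $m$ vertex-disjoint copies is at most $(C_d\,\nu\,(\ell/m)^d)^m$.
\end{lemma}

\begin{proof}
Order the first vertices of the copies along the path. Their unit cubes $z_1,\dots,z_m$ satisfy $\|z_1\|_1+\sum_i\|z_{i+1}-z_i\|_1\le C\ell$ for an integer $C=C(d)$. There are at most $2^{dm}\binom{C\ell+dm}{dm}\le(C_d(\ell/m)^d)^m$ such sequences. For each of them, the expected number of vertex-disjoint $m$-tuples of copies is at most $\nu^m$. This follows from independence on $\Z^d$, and from the Mecke formula in the Poisson case.
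\end{proof}

\subsection{Polynomial and linear lower bounds}

\begin{proposition}\label{prop:lowerpol}
Let $t>0$ and $\lambda>1$, and suppose that no plan of span $1$ is $\lambda$-feasible at time $t$. Then there is $\kappa>0$ such that whp $T(x)\ge\kappa|x|^{\gamma}$, where $\gamma=\min\{1,dt\}$.
\end{proposition}

\begin{proof}
Fix $\lambda_0\in(1,\lambda\wedge2)$. By Lemma~\ref{lem:taper}(a) there is $K$ such that every $K$-centred chain of span $1$ has a nonempty set $S$ with
\begin{equation}\label{eq:violate}
\price(S)>\lambda_0(\ent(S)+1)\qquad\text{at time }t.
\end{equation}

\textbf{Step 1: motifs are rare.} Let $n=2^{dj}$. A \emph{$j$-motif} is a path with a central edge of length in $(2^{j-1},2^j]$, in which all edges have length at most $2^{j+K}$ and cost at most $n^t$. Each side of the central edge must either have exactly $K$ edges, or have fewer and end in a vertex of weight at most $j$. Give such an early end height $0$, and every other vertex height $\lfloor\log_2W\rfloor/(dj)$. Give each edge the range $\min\{1,\lceil\log_2^+|e|\rceil/j\}$. The result is a $K$-centred chain of span $1$.

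We define a pattern, whose copies we call \emph{$j$-witnesses}. A vertex of weight at least $n^{2/\xi}$ is a witness. Further, consider any chain of the above form with heights at most $2/\xi$, and any $S$ satisfying \eqref{eq:violate}. There are $j^{O(1)}$ such choices. A tuple $(v_i)_{i\in S}$ is a witness if
\begin{itemize}
\item $W_{v_i}\in[n^{a_i},2jn^{a_i}]$ for all $i\in S$;
\item the ends of each part $J$ are within distance $(2K+1)2^Kn^{r(J)/d}$;
\item whenever $i-1,i\in S$, the pair $v_{i-1}v_i$ has range $r_i$ and cost at most $n^t$.
\end{itemize}
Every $j$-motif contains a $j$-witness. By (A1), each choice contributes intensity at most $n^{\ent(S)-\price(S)+o(1)}\le n^{-\lambda_0+o(1)}$, and the heavy vertices contribute $n^{-2+o(1)}$. So for large $j$ the intensity is at most $2^{-dj(1+\delta)}$, where $\delta=(\lambda_0-1)/2$.

\textbf{Step 2: motifs and very cheap edges cover little of any path.} Let $j_0$ be a large constant, and let $\ell\ge|x|/2$ be a power of two. For $j_0<j\le\log_2\ell$, apply Lemma~\ref{lem:greedy} with $m_j=\lceil\ell\,2^{-j(1+\delta/2)}\rceil$. The bound is at most $(C_d2^{-dj\delta/2})^{m_j}$. This is at most $2^{-\ell^{1/4}}$ if $2^j\le\sqrt\ell$, and at most $C_d\ell^{-d\delta/4}$ otherwise. Its sum over $j$ and $\ell$ tends to $0$.

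Motifs on a path are vertex-disjoint if their central edges are at least $2K+2$ steps apart. So whp, for all such $\ell$ and every path as in Lemma~\ref{lem:greedy}, the central edges of its $j$-motifs with $j>j_0$ have total length at most
\[
\sum_{j_0<j\le\log_2\ell}(2K+2)(m_j-1)2^j\le(2K+2)\,\ell\sum_{j>j_0}2^{-j\delta/2}\le\ell/100 .
\]
Next, the edges of length at most $2^{j_0}$ and cost at most $u$ form a pattern whose intensity tends to $0$ as $u\to0$. Fix $u$ small and apply Lemma~\ref{lem:greedy} with $m=\lceil2^{-j_0}\ell/200\rceil$. Whp every such path has at most $2(m-1)$ of these edges, of total length at most $\ell/100$.

\textbf{Step 3: the remaining edges are expensive.} Whp $|0^*|,|x^*-x|\le|x|/4$ and $W_{0^*},W_{x^*}\le\frac14\log_2|x|$. Let $\pi=(e_1,\dots,e_k)$ be a path from $0^*$ to $x^*$, and let $\ell$ be the power of two for which its length lies in $(\ell/2,\ell]$. Call $e_i$ \emph{dominant} if $|e_h|\le2^{|h-i|}|e_i|$ for all $h$. For each $h$, an index $i$ maximising $2^{-|h-i|}|e_i|$ is dominant and satisfies $|e_h|\le2^{-|h-i|}|e_i|$. So the dominant edges have at least a third of the total length, hence at least $\ell/6$.

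From the dominant edges, discard the two kinds counted in Step~2. Also discard those among the first and last $K$ edges that have length at most $|x|^{1/4}$. The rest have total length at least $\ell/8$. A remaining edge of length at most $2^{j_0}$ costs more than $u$. A longer remaining edge $e$ is not the centre of a motif, and only the cost condition can fail. So some edge within $K$ steps of $e$ costs more than $|e|^{dt}$. With $c=\min\{1,u2^{-j_0}\}$ and $\gamma\le1$ we conclude
\[
(2K+1)\,\calC(\pi)\ge c\sum_{e\text{ remaining}}|e|^\gamma\ge c\,(\ell/8)^\gamma\ge c\,(|x|/16)^\gamma.\qedhere
\]
\end{proof}

\subsection{Polylogarithmic lower bound}

\begin{proposition}\label{prop:lowerlog}
Let $\lambda>1$ and $0<B<\Delta(\lambda)$, and put $N=d\log|x|$. Then whp $T(x)\ge N^{B}$.
\end{proposition}

\begin{proof}
All prices in this proof are taken at time $0$. Fix $B<B'<\Delta(\lambda)$ and $1<\lambda_0<\lambda_1<\lambda$. No plan with $H=2$ and $s/R=2^{-1/B'}$ is $\lambda$-feasible. So by Lemma~\ref{lem:taper}(b) there is $K$ with the following property.
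\begin{itemize}
\item[$(*)$] If the span $\rho>0$ of a chain is attained by at least $2K+1$ links, then some nonempty set $S$ has $\price(S)>\lambda_1(\ent(S)+\rho)$.
\end{itemize}
Applied to a chain with all heights $0$ and all ranges $1$, this gives $\varphi(0,0,1,0)>0$. By compactness and homogeneity there is $c_0>0$ with
\begin{equation}\label{eq:sparse}
\xi a+\xi b+\varphi(a,b,r,0)\ge c_0(a+b+r)\qquad\text{for all }a,b,r\ge0.
\end{equation}
We choose, in this order, a small $\delta$, a large $s_0$ and a small $u_0\le1$, and then let $N\to\infty$. Put $s_1=(\log N)^2$ and $s=(\log N)^3$. Whp $|0^*|,|x^*-x|\le e^{s/d}$ and $W_{0^*},W_{x^*}\le e^{s_1}$. Assume this, and suppose that $\pi$ is a path from $0^*$ to $x^*$ of cost at most $N^B$.

\textbf{Step 1: the itinerary of $\pi$.} For a vertex let $\hat a=\lfloor\log W\rfloor$. For an edge $e$ let $\hat r$ be the least number of the form $s_0(1+\delta)^j$, $j\ge0$, with $\hat r\ge d\log|e|$. The \emph{size} of $e$ is $\hat a+\hat b+\hat r$, where $\hat a,\hat b$ belong to its ends. Call $e$ \emph{slow} if its size is at most $s_1$ and its cost exceeds $u_0$.

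The nodes of the itinerary are the vertices of $\pi$, preceded by a root at $0$ and followed by a root at $x$. The two steps at the roots and all slow edges are transfers of range $s$. The other edges are links of range $\hat r$. Ends of transfers have height $0$, and the other nodes have height $\hat a$. A step of range $r$ has Euclidean length at most $e^{r/d}$. The number of transfers is
\begin{equation}\label{eq:H}
H\le2+N^B/u_0 .
\end{equation}
Among the sets containing both roots, let $S$ minimise $V(S)=\lambda_0\ent(S)-\price(S)$. If the set of the two roots is a minimiser, choose it.

\textbf{Step 2: parts of $S$ have few steps.} We show that a part $J$ of $S$ of range $\rho$ has at most $e^{\delta\rho/d}$ steps, so that
\begin{equation}\label{eq:displacement}
\text{the ends of $J$ are within distance }e^{(1+\delta)r(J)/d}.
\end{equation}
A \emph{run} is a set of consecutive links in $J$. Suppose that the largest range $\rho'$ in a run is attained at least $(m+1)(2K+2)$ times, with $m\ge1$. Then the run contains $m$ node-disjoint chains that avoid the ends of $J$, each with $2K+1$ links of range $\rho'$. Let $S_1,\dots,S_m$ be the sets given by $(*)$, and add them to $S$. The part $J$ is replaced by two parts of range at most $\rho$, by $m-1$ parts of range at most $\rho'$, and by the parts of the $S_i$. So $\ent$ grows by at most $\rho+\sum_i(\ent(S_i)+\rho')$, while the price grows by at least $\sum_i\price(S_i)$. Minimality of $V(S)$ gives
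\[
0\le\lambda_0\rho-(\lambda_1-\lambda_0)m\rho' .
\]
Since $\rho'\ge1$, the largest range in any run is attained at most $C\rho-1$ times, where $C=C(K,\lambda_0,\lambda_1)$. Removing these links and using induction, a run with at most $g$ distinct ranges has at most $(C\rho)^g-1$ links. Here $g\le1+\log\rho/\log(1+\delta)$. So if $J$ contains $h$ transfers, then it has at most $(h+1)\exp(C'\log^2\rho)$ steps, where $C'$ does not depend on $s_0$. We always have $\rho\ge s_0$. If $h\ge1$, then $\rho\ge s$ and $\log(h+1)=O(\log N)=o(\rho)$. This proves \eqref{eq:displacement} for large $s_0$ and $N$.

\textbf{Step 3: $S$ has a high price.} Suppose that $S$ consists of the roots. Then \eqref{eq:displacement} gives $R\ge N/(1+\delta)>s$, so the itinerary is a plan. By minimality it is $\lambda_0$-feasible. Hence $H\ge(R/s)^{B'}$, which contradicts \eqref{eq:H}. So $S$ has $m\ge1$ non-root nodes, and
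\[
\price(S)>\lambda_0E,\qquad\text{where }E:=\ent(S)-R\ge s .
\]
Let $P$ be the price of $S$ computed with the heights $\hat a$ at all non-root nodes. Let $h\ge2$ be the number of parts that contain a transfer, so $E\ge(h-1)s\ge hs/2$. The two heights differ only at ends of such parts, and by at most $s_1$. Therefore $\price(S)\le P+4\Lambda s_1h\le P+\delta E$, and
\begin{equation}\label{eq:rare}
P\ge(\lambda_0-\delta)E,\qquad E\ge s .
\end{equation}

\textbf{Step 4: union bound.} The \emph{type} of $S$ records $m$, the index of a part $J^*$ of range $R$, the ranges of the other $m$ parts, which parts are single links, the range of $J^*$ if it is a single link, and the $m$ integers $\hat a$. The type determines $E$ and $P$. A \emph{realisation} of a type is a tuple of $m$ distinct vertices with the given values $\hat a$, such that \eqref{eq:displacement} holds for $J\ne J^*$ and every single link is a non-slow edge with the given $\hat r$ and cost at most $N^B$. It remains to show that whp no type satisfying \eqref{eq:rare} is realised.

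Given positions and weights, a pair of size $y=\hat a+\hat b+\hat r$ is a non-slow edge of cost at most $N^B$ with probability at most
\begin{equation}\label{eq:linkprob}
\exp\big(-\varphi(\hat a,\hat b,\hat r,0)+(3\Lambda+5)\delta y\big).
\end{equation}
Indeed, if $y\le s_0/\delta$, then the cost is at most $u_0$, and \eqref{eq:linkprob} follows from (A2) for small $u_0$. If $y>s_0/\delta$, then the cost is at most $e^t$, where $t=0$ for $y\le s_1$ and $t=B\log N\le\delta y$ otherwise. The arguments of $\varphi$ in (A1) are then within $3\delta y$ of $(\hat a,\hat b,\hat r,0)$. So (A1) with $\eps=\delta$ gives \eqref{eq:linkprob}, provided $s_0\ge\max\{2,C_\delta\}$.

By \eqref{eq:sparse}, the sizes of the single links sum to at most $2P/c_0$. A vertex has a given value $\hat a$ with probability at most $Ce^{-(1-\delta)\xi\hat a}$. We place the vertices before $J^*$ successively from $0$, and those after $J^*$ successively from $x$. The expected number of realisations is then at most
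\[
C^m\exp\big((1+\delta)E-(1-C_1\delta)P\big)\le C^me^{-2\eps(E+P)} .
\]
Here $C_1$ depends only on $\Lambda$ and $c_0$, and $C$ does not depend on $s_0$. The inequality holds by \eqref{eq:rare} for some $\eps=\eps(\lambda_0)>0$ and small $\delta$.

Now sum over types. One factor $e^{-\eps E}$ is at most $e^{-\eps s}$. The other sums over the ranges of the parts $J\ne J^*$ to at most $\omega^m$, where
\[
\omega=e^{-\eps s}+\sum_{j\ge0}e^{-\eps s_0(1+\delta)^j}.
\]
One factor $e^{-\eps P}$ sums over the heights to at most $C^m$. If $J^*$ is a single link, then the other is at most $e^{-\eps c_0r(J^*)}$ by \eqref{eq:sparse}, and it sums to at most $1$ for large $s_0$. There are at most $(m+1)2^{m+1}$ remaining choices. So the total is at most $e^{-\eps s}\sum_{m\ge1}(C''\omega)^m$, with $C''$ independent of $s_0$. For large $s_0$ this tends to $0$ as $N\to\infty$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

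Until Section~\ref{sec:proof}, fix a plan of span $1$ with $k$ steps that is $\lambda$-feasible at time $t$, where $\lambda<1$. Let $\eps_0=(1-\lambda)s$ and $\eps=\eps_0/(20k(\Lambda+2))$. By \eqref{eq:slack},
\begin{equation}\label{eq:strict}
\price(S)\le\ent(S)-1-\eps_0\qquad\text{whenever }S\supsetneq\{0,k\}.
\end{equation}

\subsection{Embedding a plan on one scale}

\textbf{Colours and layers.} Let $q_j=(1-p_0)/(4kj^2)$ for $j\ge1$. Independently, give each vertex colour $0$ with probability $p_0$ and colour $(j,i)$ with probability $q_j$, for $j\ge1$ and $1\le i\le k$. Otherwise leave it uncoloured. Give each unordered pair a \emph{base cost} with distribution function $p_0F$. For each $(j,i)$ and each ordered pair $(v,v')$, including $v=v'$, take an independent uniform variable $U^{j,i}_{vv'}$ on $[0,1]$. For $v\ne v'$ it defines by inversion a cost with distribution function $q_jF$. Since $p_0+2k\sum_jq_j\le1$, we may couple so that $\calC(vv')$ is at most each of these costs.

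The vertices of colour $0$ with their base costs form the \emph{base graph}. By (A3) it has a unique infinite component, which lies in $\calC_\infty$. Call a vertex \emph{light} if it has colour $0$ and weight at most $M$. Let $Y$ be the set of light vertices in that component. We fix $M\ge2$ so large that $Y$ has positive density.

\textbf{Boxes.} Take an independent nested sequence of partitions of $\R^d$ into cubes of side $2^m$, $m\ge0$, with integer corners and uniformly random shifts. Its law is invariant under $\Z^d$. Let $m_0$ be large, and put $m_j=\lceil m_{j-1}/s\rceil$ and $n_j=2^{dm_j}$. \emph{Level-$j$ boxes} are the cubes of side $2^{m_j}$.

Fix a level-$j$ box $Q$ with $j\ge1$, and write $n=n_j$. Its \emph{$r$-boxes} are its cubes of side $2^{\lfloor(r\vee\eps)m_j\rfloor}$, and its \emph{cells} are its $\eps$-boxes. An $r$-box has between $2^{-d}n^{r-\eps}$ and $n^r$ cells. The $s$-boxes are exactly the level-$(j-1)$ boxes in $Q$. Call $Q$ \emph{regular} if each cell has at most $n^{2\eps}$ vertices, among them a light vertex and a vertex of each colour $(j,1),\dots,(j,k)$. As $j\le m_j$, Chernoff bounds show that $Q$ is irregular with probability at most $\exp(-n^{\eps/2})$, for large $m_0$.

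Let $\calF_{j-1}$ be generated by the positions, the colours, the partitions, the weighted base graph, and the weights and uniform variables belonging to colours $(j',i)$ with $j'<j$. Regularity is $\calF_0$-measurable.

\textbf{Routes.} A \emph{route} in a regular box $Q$ is a sequence of cells $z_0,\dots,z_k$ in which $z_{i-1}$ and $z_i$ lie in a common $r_i$-box. For each node $i$ and cell $z$ we fix a vertex $v_i(z)\in z$, in an $\calF_{j-1}$-measurable way. It must be light if $i$ is an end of a transfer, and of colour $(j,i)$ otherwise. Writing $v_i=v_i(z_i)$, a route is \emph{open} if
\begin{itemize}
\item $W_{v_i}\in[n^{a_i},Mn^{a_i}]$ for each node $i$ that is not an end of a transfer, and
\item $U^{j,i}_{v_{i-1}v_i}\le n^{-p_i-(\Lambda+1)\eps}$ for each link $i$.
\end{itemize}
By (A1), for large $m_0$ each link of an open route satisfies $d_\calC(v_{i-1},v_i)\le n^t$.

\begin{lemma}\label{lem:janson}
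Let $m_0$ be large and $Q$ regular. Consider an $\calF_{j-1}$-measurable family of at least $n^{\sum_ir_i-1-\eps_0/2}$ routes with common $z_0$ and $z_k$. Given $\calF_{j-1}$, the probability that none of them is open is at most $\exp(-n^{\eps_0/4})$.
\end{lemma}

\begin{proof}
Given $\calF_{j-1}$, the conditions defining openness are independent events, and a route is open when a certain set of them occurs. Let $Z$ count the open routes in the family. Janson's inequality \cite[Theorem~2.18]{JLR} states that $\pr(Z=0)\le\exp(-(\E Z)^2/\Gamma)$. Here $\Gamma$ sums the probability that both routes are open, over ordered pairs of routes that share a condition, equal routes included.

Let $S$ be the set of nodes at which two routes use the same cell. They share exactly the conditions of the nodes in $S$ and of the links with both ends in $S$. So they share none if $S=\{0,k\}$. In general the shared conditions hold with probability at least $n^{-\price(S)-k(\Lambda+2)\eps}$. Moreover, at most $n^{\sum_ir_i-\ent(S)}$ routes agree with a given route on $S$. To see this, fill in each part of $S$ from both ends towards a step of largest range. All routes are open with the same probability, so \eqref{eq:strict} gives
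\[
\frac{\Gamma}{(\E Z)^2}\le\sum_{S\supsetneq\{0,k\}}n^{\price(S)-\ent(S)+1+\eps_0/2+k(\Lambda+2)\eps}\le2^kn^{-0.45\eps_0}\le n^{-\eps_0/4}.\qedhere
\]
\end{proof}

Let $j(x)$ be the least $j\ge1$ with $2^{m_j}\ge|x|\log|x|$. Whp any fixed neighbourhoods of $0$ and $x$ lie in one level-$j(x)$ box. Also
\begin{equation}\label{eq:levels}
j(x)\le\frac{\log\log|x|}{\log(1/s)}+O(1),\qquad n_{j(x)}\le|x|^{d/s+o(1)}.
\end{equation}

\subsection{Polylogarithmic and polynomial upper bounds}

\begin{proposition}\label{prop:upper}
If $t=0$, then whp $T(x)\le(\log|x|)^{\log H/\log(1/s)+o(1)}$. For any $t\ge0$, whp $T(x)\le|x|^{dt+o(1)}$.
\end{proposition}

\begin{proof}
We construct $\Z^d$-stationary sets $Y\supseteq Y_0\supseteq Y_1\supseteq\cdots$, with $Y_j$ measurable with respect to $\calF_j$. Any two vertices of $Y_j$ in a common level-$j$ box will have cost-distance at most $T_j$, where $T_j=HT_{j-1}+kn_j^t$. All choices are made lexicographically.

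To get $Y_0$, delete $Y\cap Q$ for each level-$0$ box $Q$ in which this set has diameter above $T_0$ for the base costs. Given $m_0$, the density of $Y\setminus Y_0$ tends to $0$ as $T_0\to\infty$.

To get $Y_j$ from $Y_{j-1}$, treat each level-$j$ box $Q$ as follows. Call a cell \emph{occupied} if it contains a vertex of $Y_{j-1}$ that has not yet been deleted.
\begin{enumerate}[(1)]
\item If $Q$ is irregular, delete all its vertices.
\item While some $r_i$-box has at least one but fewer than $n^{r_i-3\eps}$ occupied cells, delete all its vertices.
\item For ends $i$ of transfers and occupied cells $z$, choose $v_i(z)$ among the remaining vertices. If some ordered pair of occupied cells is not joined by an open route of occupied cells, delete all vertices of $Q$.
\end{enumerate}
Suppose that $v,v'\in Q$ survive. Take an open route between their cells, and use $v,v'$ as its first and last vertices. Each transfer joins two vertices of $Y_{j-1}$ in a common level-$(j-1)$ box. So $d_\calC(v,v')\le T_j$, as required.

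We now bound the loss. There are at most $2^dn^{1-r_i}$ many $r_i$-boxes, and each is emptied at most once. So (2) deletes at most $2^dk\,n^{1-3\eps}n^{2\eps}$ vertices. After (2), any two occupied cells are joined by at least $n^{\sum_ir_i-1-3k\eps}$ routes of occupied cells: choose the cells from both ends towards a step of range $1$. By Lemma~\ref{lem:janson}, a deletion in (3) has probability at most $n^2\exp(-n^{\eps_0/4})$. By Cauchy--Schwarz, the expected loss in (1) and (3) is negligible. So $Y_{j-1}\setminus Y_j$ has density at most $n_j^{-\eps/2}$.

Let $\delta>0$. Choose $A$ so that, with probability at least $1-\delta$, some $v\in Y$ has $|v-x|\le A$ and $d_\calC(v,x^*)\le A$. This probability does not depend on $x$. Then choose $m_0$ and $T_0$ so large that, with probability at least $1-\delta$, no vertex of $Y$ within distance $A$ of $x$ is ever deleted. With probability at least $1-4\delta-o(1)$,
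\[
T(x)\le2A+T_{j(x)}\le2A+(T_0+k)H^{j(x)}n_{j(x)}^t .
\]
By \eqref{eq:levels} this gives the first claim, and the second with exponent $dt/s$. Finally, $s$ may be increased to any value below $1$.
\end{proof}

\subsection{Ultrasmall upper bound}

\begin{proposition}\label{prop:ultra}
If $t=0$, $H=2$ and $s\le(1-\lambda)/8$, then whp $T(x)\le C\log\log|x|$ for a constant $C$.
\end{proposition}

\begin{proof}
Let $Q$ be a regular level-$j$ box. Call a set of light vertices \emph{large} if it lies in one $s$-box and meets at least $n^{s-s^2-3\eps}$ cells. Let $X,X'$ be large and $\calF_{j-1}$-measurable. Fix $z_0$ and $z_k$ in their $s$-boxes, and choose $v_1(z)\in X$ and $v_{k-1}(z)\in X'$ wherever possible. At least $n^{\sum_ir_i-1-2s^2-3k\eps}$ routes have $z_1$ meeting $X$ and $z_{k-1}$ meeting $X'$. Since $2s^2+3k\eps\le\eps_0/2$, Lemma~\ref{lem:janson} applies. So, except with probability $\exp(-n^{\eps_0/4})$, some vertex of $X$ is within cost $k$ of some vertex of $X'$.

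Let $X_0(x)$ be the intersection of $Y$ with the level-$0$ box of $x$, and let $\delta>0$. By the ergodic theorem we can choose $m_0$, and then $T_0$, so that with probability at least $1-\delta$ the set $X_0(x)$ has at least $n_0^{1-s}$ vertices, all within cost $T_0$ of $x^*$.

Suppose that $X_{j-1}(x)$ consists of at least $n_{j-1}^{1-s}$ light vertices in the level-$(j-1)$ box of $x$, and that the level-$j$ box $Q$ of $x$ is regular. As $n_{j-1}\ge2^{-d}n_j^s$, the set $X_{j-1}(x)$ is large. So is the set of all light vertices in any $s$-box. Hence, except with probability $n_j\exp(-n_j^{\eps_0/4})$, open routes from $X_{j-1}(x)$ reach a light vertex in every $s$-box of $Q$. These vertices form an $\calF_j$-measurable set $X_j(x)$ of size at least $n_j/n_{j-1}\ge n_j^{1-s}$.

For large $m_0$ the failure probabilities sum to at most $\delta$, and otherwise all of $X_j(x)$ is within cost $T_0+kj$ of $x^*$. At level $j=j(x)$ we join $X_{j-1}(0)$ to $X_{j-1}(x)$. So $T(x)\le2T_0+2kj(x)$ with probability at least $1-4\delta-o(1)$. By \eqref{eq:levels} we may take $C=3k/\log(1/s)$.
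\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Choose $\lult<\lambda<\lambda'<1$. Lemma~\ref{lem:gap} gives a $\lambda'$-feasible plan to which Proposition~\ref{prop:ultra} applies.

(ii) The inequalities for $\Delta(1\pm)$ follow from \eqref{eq:thresholds}. Since $\Delta(1+)=\sup_{\lambda>1}\Delta(\lambda)$ and $\Delta(1-)=\inf_{\lambda<1}\Delta(\lambda)$, the bounds on $T(x)$ follow from Propositions~\ref{prop:lowerlog} and~\ref{prop:upper}.

(iii) We have $\eta(1-)<1$ because $\lpol<1$. Choose $1<\lambda<\lambda'<\llog$. No plan is $\lambda'$-feasible at time $0$, so Lemma~\ref{lem:time} gives $\eta(1+)\ge\eta(\lambda)>0$. The bounds on $T(x)$ follow from Propositions~\ref{prop:lowerpol} and~\ref{prop:upper}.

(iv) Choose $1<\lambda<\lambda'<\lpol$. No plan of span $1$ is $\lambda'$-feasible at a time below $1/d$. By Lemma~\ref{lem:time}, none is $\lambda$-feasible at time $1/d$. Apply Proposition~\ref{prop:lowerpol} with $t=1/d$.
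\end{proof}

\appendix
\section{Appendix}

Here we prove Theorem~\ref{thm:three} and Corollary~\ref{cor:explicit}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Propositions~\ref{prop:lowerpol} and~\ref{prop:upper}, it suffices to prove two statements about plans of span $1$ at time $t$. If $\Psi(t)<1$, then one of them is $\lambda$-feasible for some $\lambda<1$. If one of them is $\lambda$-feasible with $\lambda>1$, then $\Psi(t)\le2\lambda-1$. Write $X(S)=\price(S)-\ent(S)$.

Let $a,b$ attain $\Psi(t)<1$, and let $r,r'$ attain the minima in $g_t(a),g_t(b)$. Take the chain with heights $0,a,b,0$ and ranges $r,1,r'$. A nonempty set $S$ on one side of the middle link has $X(S)\le\max\{g_t(a),g_t(b)\}<1$. A set meeting both sides has $X(S)\le g_t(a)+g_t(b)+\varphi(a,b,1,t)-1<1$. So $\price(S)\le\lambda(\ent(S)+2s-1)$ for all nonempty $S$, if $s,\lambda<1$ are close to $1$. Attaching two transfers of range $s$ gives a $\lambda$-feasible plan.

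Conversely, in a $\lambda$-feasible plan take a link of range $1$, and let $a,b$ be the heights of its ends. If the step before it is a transfer, then $a=g_t(a)=0$. Otherwise that step is a link of some range $r$ from a node of some height $c$. By \eqref{eq:light}, its two nodes form a set with
\[
X=\xi a+\xi c+\varphi(a,c,r,t)-r\ge\xi a+\varphi(a,0,r',t)-r',\qquad r'=(r-\xi c)^+ .
\]
So the left end of the long link, alone or with its predecessor, forms a set $S_1$ with $X(S_1)\ge g_t(a)$. Define $S_2$ in the same way on the right. Applying \eqref{eq:abundant} to $S_1$, $S_2$ and $S_1\cup S_2$ gives $g_t(a),g_t(b)\le2\lambda-1$ and $g_t(a)+g_t(b)+\varphi(a,b,1,t)-1\le4\lambda-3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
(a) Suppose that $a,b$ attain $\Psi(t)\le1$, and put $y=a+b$. Then $a,b\le1/\xi$, so
\begin{equation}\label{eq:kernel}
a\vee b+\sigma(a\wedge b)\le\min\{y,\ \sigma y+(1-\sigma)/\xi\}.
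\end{equation}
Hence $\beta(\mu y-t)^+\le D(y)$, which gives $t\ge t_*$.

Conversely, let $t>t_*$ and $t\ge0$. Then $\max D>0$. As $D$ is concave, some $y$ has $\beta(\mu y-t)^+<D(y)$, and necessarily $0<y<2/\xi$. Write $y=a+b$ with $a,b<1/\xi$, so that \eqref{eq:kernel} is nearly an equality. Since $\alpha>2$ and $\xi>1$, we have $D(y)\le2-\xi y-2(1-y)\le y$. So
\[
\varphi(a,0,a,t)=\beta(\mu a-t)^+\le\frac ay\,\beta(\mu y-t)^+\le a .
\]
Thus $g_t(a)=\xi a$, likewise $g_t(b)=\xi b$, and $\Psi(t)<1$.

(b) Only $a,b\le1$ matter, and there $g_t(a)=\xi a+(\beta(2\nu a-t)-a)^+$. The function $g_t(a)+g_t(b)+\varphi(a,b,1,t)$ is convex and symmetric, so we may take $a=b=y/2$. As $\nu\le\mu$, it follows that $\Psi(t)\le1$ if and only if some $y$ satisfies
\[
\max\big\{0,\ \beta(\mu y-t),\ \beta(\mu y-t)+2\beta(\nu y-t)-y\big\}\le D(y).
\]
The same holds with both inequalities strict. Solving for $t$ gives the two expressions in the statement. Both increase for $y\ge1$. On $[0,1]$ the function $D$ is increasing and vanishes at $(\alpha-2)/(\alpha-\xi)<1$. The formula follows.
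\end{proof}

\begin{remark}\label{rem:examples}
Let $\sigma=1$, $\zeta=0$ and $f=(w_1w_2)^\mu$. For $\mu=0$ this has the same $\varphi$ as graph distance. With $c=\min\{\alpha,\xi/2+\mu\beta\}$ we have $\xi(a+b)/2+\varphi(a,b,r,0)\ge cr$. Taking all nodes in \eqref{eq:feasible} shows that no plan with $H=2$ and $s<R/2$ is $c$-feasible at time $0$. So $\lult\ge c$ by Lemma~\ref{lem:gap}, and $\lult>1$ whenever $\alpha>1$ and $2\mu\beta>3-\tau$. Further, $\Psi(0)<1$ if $\alpha<2$ (take $a=b=0$), or if $\tau>2$ and $\mu\beta<3-\tau$ (take $a=b=1/2$). In both cases $\llog<1$. This verifies the hypothesis of Theorem~\ref{thm:main}(ii) in the examples named after it.
\end{remark}

\end{document}
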